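\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cet}{c_{\mathrm{et}}}

\begin{document}
\title{On the Quantization Condition and Reidemeister Torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we compute the symbol $\{l,m\}$ on the geometric
component of the $A$-polynomial of a hyperbolic knot in $S^3$. It equals
$\{-1,lm\tau\}$, where $\tau$ is the $SL_2(\C)$ Reidemeister torsion.
Consequently each period in Gukov's quantization condition is, modulo
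integers, half a winding number of $lm\tau$. The symbol has order at most
$2$, and exactly $2$ when the component is even in $m$, for instance for
all hyperbolic two-bridge knots. The formula comes from an identity in
$K_2$ for arbitrary $3$-manifolds with torus boundary. Furthermore, we
show that every curve on which $\{l,m\}$ is torsion, except the lines
$m=\pm1$, is a component of the $A$-polynomial of a hyperbolic knot in
$S^3$. Thus all orders occur on the other components.
\end{abstract}

\maketitle

\section{Introduction}
The generalized volume conjecture of Gukov \cite{Guk} describes the growth
of the colored Jones polynomials of a knot by integrals along the zero
locus of its $A$-polynomial $A(l,m)$. It comes with a quantization
condition, namely that the periods
\begin{equation}\label{period}
 P(\gamma)=\frac{1}{4\pi^2}\int_\gamma
 (\log|m|\,d\log|l|+\arg l\,d\arg m)
\end{equation}
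be rational. Building on \cite{CCGLS}, Li and Wang \cite{LW1} proved this
by means of the regulator map. They showed that on a component $Y$ the
symbol $\{l,m\}\in K_2(\C(Y))$ has finite order $q$, and that
$P(\gamma)\in\frac1q\Z$. Their theorem determines neither $q$ nor the
individual periods. The denominator is also left undetermined in the
sequel \cite{LW2} on links, and in the work of Borot and Eynard \cite{BE}
which uses the quantization condition.

In this paper, we compute the symbol and all the periods modulo $\Z$ on
the geometric component $Y$ of a hyperbolic knot in $S^3$. Let $\tau$ be
the Reidemeister torsion of the knot exterior with coefficients in the
standard representation of $SL_2(\C)$, viewed as a function on $Y$. We
prove (Theorem \ref{main}) that
\[
 \{l,m\}=\{-1,lm\tau\},\qquad
 P(\gamma)\equiv\frac{1}{4\pi i}\int_\gamma\frac{d(lm\tau)}{lm\tau}
 \pmod{\Z}.
\]
Hence $q=1$ if $lm\tau$ is a square and $q=2$ otherwise. We show that
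$q=2$ whenever $Y$ is invariant under $m\mapsto-m$. The main step is an
identity in $K_2$ for any $SL_2$ local system, split and acyclic on the
boundary, on a $3$-manifold bounded by tori (Theorem \ref{general}). For
closed manifolds it follows from the theorem of Abdurrahman and Venkatesh
\cite{AV} on symplectic torsion modulo squares. We use their theorem, and
also their idea of combining bordism with a change of the coefficient
field. The boundary term is the new ingredient.

We then prove a converse to the theorem of Li and Wang. Guilloux and
March\'e \cite{GM}, adapting an argument of Ghys, showed that a curve on
which $\{l,m\}$ is torsion lies in the $A$-polynomial curve of some
$3$-manifold. We show that, apart from the lines $m=\pm1$, the manifold
can be chosen to be the exterior of a hyperbolic knot in $S^3$ (Theorem
\ref{converse}). In particular, no bound on $q$ holds for all components.

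Section $2$ fixes the notation and lists the results that we quote. In
Section $3$, we prove the identity in $K_2$ and apply it to the
quantization condition. Section $4$ contains the converse and ends with a
question.

\section{Terminology and Notation}
\subsection{}
For a knot $K\subset S^3$, write $M_K$ for its exterior, $\mu,\lambda$ for
its meridian and longitude, and $X(M_K)$ for its $SL_2(\C)$ character
variety \cite{CS}. Put $h(a)=\operatorname{diag}(a,a^{-1})$. Let
$t_D:\C^*\times\C^*\to X(\partial M_K)$ send $(l,m)$ to the character of
$\lambda\mapsto h(l)$, $\mu\mapsto h(m)$. Under restriction to the
boundary, each component of $X(M_K)$ has image of dimension at most one
\cite[Lemma~2.1]{DG}. The preimages under $t_D$ of the closures of the
one-dimensional images form a curve $D_K$, the zero locus of the
$A$-polynomial in $\C^*\times\C^*$ \cite{CCGLS}.

Let $\varepsilon$ be the involution of $X(M_K)$ given by twisting with the
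non-trivial homomorphism $\pi_1(M_K)\to\{\pm1\}$. It induces the symmetry
$(l,m)\mapsto(l,-m)$ of $D_K$.

\subsection{}\label{geom}
Suppose $K$ is hyperbolic, and put $x=\tr\mu$. The holonomy has two lifts
to $SL_2(\C)$, with characters $\chi_+$ and $\chi_-=\varepsilon\chi_+$,
where $x(\chi_\pm)=\pm2$. We need the following facts.

\smallskip
(H1) $\tr\lambda=-2$ at $\chi_\pm$ \cite{Cal}.

(H2) Near $\chi_\pm$, $X(M_K)$ is a smooth curve with a local coordinate
$u^2$ such that the peripheral eigenvalues are $m=\pm e^{u}$ and
$l=-e^{v(u)}$. Here $v$ is odd and holomorphic, and $v'(0)$ is not real
\cite{Th,NZ}.

(H3) $H^*(M_K;\C^2)=0$ for both lifts \cite{MP}.

(H4) Let $X_0$ be the component of $X(M_K)$ through $\chi_+$. On its image
in the $PSL_2(\C)$ character variety, restriction to the boundary is
birational onto its image \cite[Theorem~3.1]{Dun}.
\smallskip

By (H2), $x^2-4$ has a simple zero at $\chi_+$, so it is not a square in
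$\C(X_0)$. Hence the part $Y$ of $D_K$ which comes from $X_0$ is
irreducible. We call $Y$ the \emph{geometric component}.

\subsection{}\label{ktheory}
From now on $F$ is a field containing $\C$, and $K_2(F)$ is written
additively. By Matsumoto's theorem \cite{Mil2}, it is generated by the
bimultiplicative symbols $\{a,b\}$, subject to $\{a,1-a\}=0$. One has
$\{a,b\}=-\{b,a\}$ and $\{a,-a\}=0$. The symbol $\{-1,a\}$ depends only on
the square class of $a$, so it vanishes for $a\in\C^*$. Therefore
\begin{equation}\label{signs}
 \{-a,-b\}=\{a,b\}+\{-1,ab\}.
\end{equation}
The group $H_2(F^*;\Z)$ is the exterior square $\Lambda^2F^*$, and $h$
induces a map $h_*:\Lambda^2F^*\to H_2(SL_2(F);\Z)$. We need three more
facts.

\smallskip
(K1) If $\zeta$ is a primitive $n$-th root of unity, every element of
$K_2(F)$ killed by $n$ has the form $\{\zeta,f\}$ \cite[Theorem~1.8]{Su}.

(K2) If $h_*(\sum a_i\wedge b_i)=0$, then $2\sum\{a_i,b_i\}=0$. Indeed, the
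image of $h_*(a\wedge b)$ in $H_2(SL(F);\Z)=K_2(F)$ is $2\{a,b\}$
(\cite[Lemma~8.3]{Mil2}, \cite[Lemma~4.1]{CCGLS}).

(K3) $h_*(z\wedge(1-z))=0$ for $z\ne0,1$. Indeed, up to sign
$h_*(a\wedge b)$ is the commutator of lifts of $h(a)$ and $h(b)$ to the
universal central extension of $SL_2(F)$. Steinberg's lifts satisfy
$\tilde h(z)\tilde h(1-z)=\tilde h(z-z^2)$ \cite[\S7]{St}. Replacing $z$
by $1-z$ shows that $\tilde h(z)$ and $\tilde h(1-z)$ commute.

\subsection{}\label{torsion}
Let $M$ be a compact oriented smooth $3$-manifold, not necessarily
connected. Let $V$ be an $SL_2(F)$ local system on $M$, that is, a local
system of symplectic planes over $F$. Assume $H^*(\partial M;V)=0$. Then
Poincar\'e duality is a perfect pairing between $H^j(M;V)$ and
$H^{3-j}(M;V)$. Take any bases of $H^0$ and $H^1$, and the dual bases of
$H^3$ and $H^2$. Base the cochain complex of a triangulation by a
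symplectic basis of $V$ over each cell. Its Reidemeister torsion
\cite{Mil1} is defined up to sign, and a change of the bases of $H^0$ and
$H^1$ multiplies it by a square. Since $-1$ is a square in $F$, we obtain
an invariant
\[
 \tau(M,V)\in F^*/F^{*2}.
\]
For closed $M$ this is the torsion square class of \cite{AV}. If $V$ is
acyclic, the torsion itself is a well-defined element of $F^*$.

For a hyperbolic knot, the torsion is a regular function without zeros on
the open set of irreducible acyclic characters in $X_0$. By (H3), this set
contains $\chi_+$, and it contains $\chi_-$ if $\chi_-\in X_0$. We write
$\tau\in\C(X_0)^*$ for this function. It is the value at $t=1$ of the
torsion polynomial of \cite{DFJ}. Conventions which replace $\tau$ by
$\tau^{-1}$ make no difference to our results.

\section{Reidemeister torsion, regulator and $K_2$ of a curve}
In this section, we first recall how the periods arise from the regulator
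map. We then relate the boundary symbols of a $3$-manifold to its torsion,
starting from the closed case, and specialize to the geometric component
of a knot.

\subsection{The regulator map}
Let $C$ be a smooth projective curve over $\C$ and $f,g\in\C(C)^*$. For a
loop $\gamma$ based at $t_0$ which misses the zeros and poles of $f$ and
$g$, put
\begin{equation}\label{reg}
 r(f,g)(\gamma)=\exp\Big(\frac1{2\pi i}\Big(\int_\gamma\log f\,\frac{dg}g
 -\log g(t_0)\int_\gamma\frac{df}f\Big)\Big).
\end{equation}
Here, as in (\ref{period}), logarithms and arguments are continued
continuously along $\gamma$. By Beilinson \cite{Bei} and Deligne
\cite{De}, $\{f,g\}\mapsto r(f,g)$ is a homomorphism from $K_2(\C(C))$ to
$\varinjlim H^1(C\setminus S;\C^*)$, where $S$ runs over finite sets. On a
small loop around a point $p$, its value is the tame symbol $T_p(f,g)$.

Two cases concern us. Write $w(f,\gamma)=\frac1{2\pi i}\int_\gamma df/f$.
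Directly from (\ref{reg}),
\begin{equation}\label{regsign}
 r(-1,f)(\gamma)=(-1)^{w(f,\gamma)}.
\end{equation}
If $m(t_0)=1$, then separating real and imaginary parts and integrating by
parts, as in \cite[Lemma~3.4]{LW1}, gives
\begin{equation}\label{regperiod}
 r(l,m)(\gamma)=\exp\Big(\frac1{2\pi}\int_\gamma\eta+2\pi iP(\gamma)\Big),
\end{equation}
where $\eta=\log|l|\,d\arg m-\log|m|\,d\arg l$.

\begin{lemma}\label{square}
For $f\in\C(C)^*$, the following are equivalent: $f$ is a square;
$\{-1,f\}=0$; $r(-1,f)$ is trivial.
\end{lemma}

\begin{proof}
Each condition implies the next. If $r(-1,f)$ is trivial, then $f$ has a
holomorphic square root away from its divisor, by (\ref{regsign}). This
root is meromorphic on $C$, hence rational.
\end{proof}

\subsection{Closed manifolds}
Let $R$ be a ring containing $1/2$. The cap product with the second
equivariant \'etale Chern class of the standard representation defines a
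homomorphism
\[
 \cet:H_3(SL_2(R);\Z/2)\longrightarrow H^1_{\mathrm{et}}(R;\mu_2),
\]
natural in $R$. For a field $F$ the target is $F^*/F^{*2}$. Abdurrahman
and Venkatesh \cite[Theorem~2.1]{AV} proved that if $N$ is a closed
connected oriented $3$-manifold and $V$ has holonomy
$\rho:\pi_1(N)\to SL_2(F)$, then
\begin{equation}\label{av}
 \tau(N,V)=\pm\,\cet(\rho_*[N])\quad\text{in }F^*/F^{*2}.
\end{equation}

\begin{proposition}\label{closed}
If $F$ contains $\C$ and $N$ is closed, then $\tau(N,V)=1$.
\end{proposition}

\begin{proof}
We may assume that $N$ is connected. The holonomy $\rho$ takes values in
$SL_2(R)$ for a finitely generated $\C$-algebra $R\subset F$. After
inverting one element, $R$ is the coordinate ring of a smooth variety $U$.
By (\ref{av}) and naturality, it suffices to show that
$\cet(\rho_*[N])$ vanishes in
$H^1_{\mathrm{et}}(R;\mu_2)=H^1(U(\C);\Z/2)$.

The representations $\rho_y$, $y\in U(\C)$, define a complex vector bundle
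$E$ on $N\times U(\C)$. By the comparison of \'etale and topological Chern
classes, our class is the slant product $c_2(E)/[N]$ modulo $2$. Its value
on a smooth loop $S^1\to U(\C)$ is thus the reduction of the integer
$\int_{N\times S^1}c_2(E)$. By a partition of unity, $E$ has a connection
on $N\times S^1$ which restricts to the given flat connection on every
slice $N\times\{t\}$. Its curvature has the form $\Omega=dt\wedge\alpha$.
Hence $\tr(\Omega\wedge\Omega)$ and $\tr\Omega\wedge\tr\Omega$ vanish, and
the integer is zero.
\end{proof}

\subsection{Manifolds with torus boundary}
By a \emph{marked manifold} over $F$ we mean the following data: a compact
oriented $3$-manifold $M$ whose boundary is a possibly empty union of tori
$T_1,\dots,T_n$; an $SL_2(F)$ local system $V$ on $M$; and a splitting
$V|_{\partial M}=L\oplus L'$ into local systems of rank one, with $L$
non-trivial on every $T_i$. The symplectic form identifies $L'$ with the
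dual of $L$. A non-trivial local system of rank one on a torus is acyclic,
so $\tau(M)=\tau(M,V)$ is defined. Let $l_i,m_i\in F^*$ be the holonomies
of $L$ along a positively oriented basis of $H_1(T_i;\Z)$.

\begin{theorem}\label{general}
Let $F$ be a field containing $\C$. For every marked manifold over $F$,
\[
 \sum_{i=1}^n\{-l_i,-m_i\}=\{-1,\tau(M)\}\quad\text{in }K_2(F).
\]
\end{theorem}

For the proof, put
\[
 \beta(M)=\sum_i l_i\wedge m_i\in\Lambda^2F^*,\qquad
 \delta(M)=\sum_i\{-l_i,-m_i\}-\{-1,\tau(M)\}.
\]
The substitutions $(l,m)\mapsto(lm,m)$ and $(l,m)\mapsto(m,l^{-1})$
generate $SL_2(\Z)$. They preserve $l\wedge m$, and they preserve
$\{-l,-m\}$ because $\{m,-m\}=0$ and the symbol is skew. So $\beta$ and
$\delta$ do not depend on the bases. Both are additive under disjoint
union, change sign with the orientation, and commute with embeddings of
fields over $\C$. We have to show that $\delta=0$.

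\begin{lemma}\label{glue}
Let $M$ be obtained from a marked manifold $M'$ by gluing two boundary
tori along an orientation reversing diffeomorphism, covered by an
isomorphism of the local systems $L$. Then $M$ is a marked manifold,
$\tau(M)=\tau(M')$ and $\delta(M)=\delta(M')$.
\end{lemma}

\begin{proof}
The isomorphism of $L$ extends by duality to a symplectic isomorphism of
$V$, so $V$ descends to $M$. Let $T\subset M$ be the glued torus. There is
an exact sequence of compatibly based complexes
\[
 0\to C^*(M;V)\to C^*(M';V)\to C^*(T;V)\to0,
\]
where the last map is the difference of the two restrictions. The complex
$C^*(T;V)$ is acyclic. Its torsion is $\pm1$, as one sees for each of $L$
and $L'$ from the cell structure with four cells. Hence
$H^*(M;V)\cong H^*(M';V)$. This isomorphism preserves the duality
pairings, since both can be computed in
$H^*(M,\partial M\cup T;V)=H^*(M',\partial M';V)$. The multiplicativity of
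torsion \cite[Theorem~3.2]{Mil1} now gives $\tau(M)=\tau(M')$. Finally,
the symbols of the two glued tori cancel.
\end{proof}

We shall use two products $\Sigma\times S^1$, where $\Sigma$ is a compact
oriented surface. Suppose the holonomy along $S^1$ is $A$, with $A-I$
invertible. The cochain complex is the mapping cone of $A-I$ on
$C^*(\Sigma;V)$. It is therefore acyclic, with torsion
\begin{equation}\label{product}
 \pm\det(A-I)^{\pm\chi(\Sigma)}.
\end{equation}

\begin{lemma}\label{cap}
If $\beta(M)=0$, then $\delta(M)=0$.
\end{lemma}

\begin{proof}
Consider pairs $(T,L)$ consisting of an oriented torus and a non-trivial
local system of rank one. Let $\Gamma$ be the abelian group generated by
their isomorphism classes, subject to $[-T,L]=-[T,L]$. It is a direct sum
of copies of $\Z$ and $\Z/2$. A marked manifold has a boundary class
$b(M)\in\Gamma$. If $b(M)=0$, the boundary tori can be matched in pairs by
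orientation reversing isomorphisms. Gluing them gives a closed manifold,
so $\delta(M)=0$ by Lemma \ref{glue} and Proposition \ref{closed}.

Let $\Gamma_0$ be the subgroup of $\Gamma$ formed by the classes $b(M')$
with $\delta(M')=0$. If $b(M)\in\Gamma_0$, the previous paragraph applied
to $M\sqcup-M'$ gives $\delta(M)=0$. So it suffices to prove that
$\Gamma\to\Gamma/\Gamma_0$ factors through the natural map
$\Gamma\to\Lambda^2F^*$, which sends $b(M)$ to $\beta(M)$.

Write $[a,c]$ for the class of the torus with holonomies $a,c$ along a
positive basis, and put $[1,1]=0$. Changes of basis give
\[
 [a,c]=-[c,a],\qquad [a^{-1},c]=-[a,c],\qquad [ac,c]=[a,c].
\]
Let $c\ne1$ and let $\Sigma$ be a pair of pants. On $\Sigma\times S^1$
take $V=L\oplus L^{-1}$, where $L$ has holonomies $a,b,(ab)^{-1}$ along
the boundary of $\Sigma$ and $c$ along $S^1$. The boundary class is
$[a,c]+[b,c]-[ab,c]$. The sum of the boundary symbols is
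\[
 \{-a,-c\}+\{-b,-c\}+\{-(ab)^{-1},-c\}=\{-1,-c\}=\{-1,c\}.
\]
By (\ref{product}), the torsion is the square class of $(c-1)(c^{-1}-1)$,
which is that of $c$. Thus $\delta=0$, and
\begin{equation}\label{pants}
 [ab,c]\equiv[a,c]+[b,c]\pmod{\Gamma_0}.
\end{equation}
Taking $a=b=1$ gives $[1,c]\equiv0$, and hence $[c,1]\equiv0$. So
(\ref{pants}) also holds for $c=1$. Moreover $[c,c]=[1,c]\equiv0$.
Therefore $(a,c)\mapsto[a,c]$ is bimultiplicative and alternating modulo
$\Gamma_0$, which is the required factorization.
\end{proof}

Let $B(F)\subset\Lambda^2F^*$ be the subgroup formed by all the
$\beta(M)$. By Lemma \ref{cap}, there is a homomorphism
\[
 \delta_F:B(F)\longrightarrow K_2(F),\qquad
 \delta_F(\beta(M))=\delta(M),
\]
compatible with embeddings of fields over $\C$. Since the boundary of $M$
is null-homologous in $M$, we have $B(F)\subset\ker h_*$. By (K2) and
(\ref{signs}), it follows that $2\delta_F=0$.

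\begin{lemma}\label{generators}
(i) For $f\in F^*$, the element $f\wedge(-1)$ lies in $B(F)$, and
$\delta_F(f\wedge(-1))=0$.

(ii) The group $B(F)$ is generated by the elements $f\wedge(-1)$ and
$z\wedge(1-z)$, where $z\ne0,1$. It contains $a\wedge b$ whenever
$\{a,b\}=0$.
\end{lemma}

\begin{proof}
(i) The group $SL_2(F)$ is perfect. So some surface $\Sigma$ with one
boundary circle carries an $SL_2(F)$ local system with boundary holonomy
$h(f)$. Extend it to $\Sigma\times S^1$ with holonomy $-I$ along $S^1$.
The boundary symbol is $\{-f,1\}=0$. By (\ref{product}), the torsion is a
constant, hence a square.

(ii) In degree two, oriented bordism agrees with homology. By (K3), the
torus with holonomies $h(z)$ and $h(1-z)$ therefore bounds a marked
manifold, so $z\wedge(1-z)\in B(F)$. Let $S\subset B(F)$ be the subgroup
generated by the elements in the statement. By Matsumoto's theorem,
$\{a,b\}\mapsto a\wedge b$ defines a homomorphism
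$K_2(F)\to\Lambda^2F^*/S$, which kills every $\{-1,f\}$. If
$\sum a_i\wedge b_i\in B(F)$, then $\sum\{a_i,b_i\}=\{-1,f\}$ for some
$f$, by (K2) and (K1). Hence $\sum a_i\wedge b_i\in S$. The same
homomorphism gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
By Lemma \ref{generators}, it remains to show that $\delta_F$ vanishes on
$z\wedge(1-z)$. Let $M$ be a marked manifold with one boundary torus, with
holonomies $z$ and $1-z$. By (\ref{signs}) and the Steinberg relation,
\begin{equation}\label{defect}
 \delta_F(z\wedge(1-z))=\{-1,f\},\qquad f=z(1-z)\tau(M).
\end{equation}
If $z\in\C$, we can take $M$ over $\C$, and then $f$ is a square. If
$z\notin\C$, then $z$ is transcendental over $\C$, and by naturality we
may assume $F=\C(z)$. Represent $f$ by a rational function $f(z)$.

First apply the embedding $z\mapsto z^2$ of $\C(z)$ into itself. Since
\[
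 z^2\wedge(1-z^2)=2\big(z\wedge(1-z)\big)+2\big((-z)\wedge(1+z)\big)
\]
lies in $2B(F)$ and $2\delta_F=0$, equation (\ref{defect}) gives
$\{-1,f(z^2)\}=0$. By Lemma \ref{square}, $f(z^2)$ is a square. Hence $f$
has even order at every point of $\C^*$.

Next apply $z\mapsto1-z$, which changes the sign of $z\wedge(1-z)$. We get
$\{-1,f(z)f(1-z)\}=0$, so $f(z)f(1-z)$ is a square. Thus the orders of $f$
at $0$ and at $1$ have the same parity, and both are even. Therefore $f$
is a square in $\C(z)$, and (\ref{defect}) vanishes.
\end{proof}

\subsection{The quantization condition}
Let $K$ be a hyperbolic knot in $S^3$, with $X_0$ and $Y$ as in
\S\ref{geom}.

\begin{proposition}\label{taut}
(i) $\C(Y)=\C(X_0)(m)=\C(X_0)(\sqrt{x^2-4})$.

(ii) There is a representation $\rho:\pi_1(M_K)\to SL_2(\C(Y))$ whose
character is the generic point of $X_0$, with $\rho(\lambda)=h(l)$ and
$\rho(\mu)=h(m)$.

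(iii) If $Y$ is invariant under $m\mapsto-m$, then $\varepsilon X_0=X_0$.
\end{proposition}

\begin{proof}
Let $\chi$ be a general point of $X_0$. Suppose that $\chi'\in X_0$ has
the same $PSL_2(\C)$ character as $\chi$ on the boundary. By (H4),
$\chi'=\chi$ or $\chi'=\varepsilon\chi$. These two are distinguished by
$x$. Hence $X_0$ is birational to its image in $X(\partial M_K)$, which
gives (i); this is also observed in \cite{Dun}. If $Y$ is invariant, some
$\chi'\in X_0$ agrees with $\varepsilon\chi$ on the boundary. Then
$\chi'=\varepsilon\chi$, which proves (iii).

For (ii), put $F=\C(Y)$. By \cite{CS}, the generic character is that of an
irreducible representation $\rho$ over an algebraic closure of $F$. We
conjugate so that $\rho(\mu)=h(m)$, and then $\rho(\lambda)=h(l)$. Let
$a_g,b_g,c_g,d_g$ be the entries of $\rho(g)$, row by row. The traces of
$g$ and $\mu g$ show that $a_g,d_g\in F$. By irreducibility there are
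$g_0,g_1$ with $b_{g_0}\ne0$ and $c_{g_1}\ne0$. After a diagonal
conjugation, $b_{g_0}=1$. Now $a_{g_0g}=a_{g_0}a_g+c_g$ shows that
$c_g\in F$ for all $g$, and $a_{gg_1}=a_ga_{g_1}+b_gc_{g_1}$ shows that
$b_g\in F$.
\end{proof}

As in \cite{LW1}, let $Y_h$ be the smooth projective model of $Y$ with the
zeros and poles of $l$ and $m$ removed. By (H2), exactly one point
$t_0\in Y_h$ lies over $\chi_+$. We have $m(t_0)=1$, and $\tau$ is finite
and non-zero at $t_0$. So every loop at $t_0$ can be moved off the zeros
and poles of $\tau$, and this does not change its period.

\begin{theorem}\label{main}
Let $Y$ be the geometric component of a hyperbolic knot $K\subset S^3$,
and let $q$ be the order of $\{l,m\}$ in $K_2(\C(Y))$.

(i) We have $\{l,m\}=\{-1,lm\tau\}$ in $K_2(\C(Y))$.

(ii) For every loop $\gamma$ in $Y_h$, based at $t_0$ and missing the
zeros and poles of $\tau$, we have $\int_\gamma\eta=0$ and
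\[
 \frac1{4\pi^2}\int_\gamma(\log|m|\,d\log|l|+\arg l\,d\arg m)
 \equiv\frac12\,w(lm\tau,\gamma)\pmod\Z.
\]

(iii) If $lm\tau$ is a square in $\C(Y)$, then $q=1$. Otherwise $q=2$, and
some period is congruent to $1/2$ modulo $\Z$.

(iv) If $Y$ is invariant under $m\mapsto-m$, then $q=2$. This is the case
if $Y$ is the only component of $D_K$ other than $l=1$, and it is the case
for every hyperbolic two-bridge knot.
\end{theorem}

\begin{proof}
The representation of Proposition \ref{taut} makes $M_K$ a marked manifold
over $\C(Y)$, with torsion $\tau$. Orient $M_K$ so that $(\lambda,\mu)$ is
a positive basis. Theorem \ref{general} gives $\{-l,-m\}=\{-1,\tau\}$, and
(i) follows from (\ref{signs}). Applying the regulator map and comparing
(\ref{regsign}) with (\ref{regperiod}), we obtain (ii). Part (iii) follows
from (i), (ii) and Lemma \ref{square}.

Suppose that $Y$ is invariant. By Proposition \ref{taut} (iii), both
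$\chi_+$ and $\chi_-$ lie on $X_0$. The function
\[
 f=(2+\tr\lambda\mu)\,\tau=\frac{(1+lm)^2}{lm}\,\tau\in\C(X_0)
\]
has the same square class in $\C(Y)$ as $lm\tau$. If it is a square in
$\C(Y)$, then by Proposition \ref{taut} (i) either $f$ or $(x^2-4)f$ is a
square in $\C(X_0)$. Near $\chi_\pm$, (H2) gives
\[
 x^2-4=4\sinh^2u,\qquad 2+\tr\lambda\mu=2\mp2\cosh(u+v(u)),
\]
with $1+v'(0)\ne0$. By (H3), $\tau$ is a unit at both points. So in the
coordinate $u^2$, the function $f$ has a simple zero at $\chi_+$, and
$(x^2-4)f$ has a simple zero at $\chi_-$. Neither is a square, and $q=2$.

The curve $D_K$ and the line $l=1$ are invariant under $m\mapsto-m$. Hence
so is $Y$ if there is no further component. The two-bridge case is the
next lemma.
\end{proof}

\begin{lemma}
If $K$ is a hyperbolic two-bridge knot, then $\varepsilon X_0=X_0$.
\end{lemma}

\begin{proof}
Let $p$ be the determinant of $K$, and let $a,b$ be the two standard
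meridians which generate its group. A character is determined by
$x=\tr a$ and $y=\tr ab^{-1}$, and $\varepsilon(x,y)=(-x,y)$. By Riley
\cite{Ril}, the irreducible characters lie on a curve $\Phi(x^2,y)=0$,
where $\Phi$ is monic in $y$ of degree $(p-1)/2$. There are $(p-1)/2$
irreducible binary dihedral characters, all with $x=0$ \cite{Kla}. Hence
$\Phi(0,y)$ has only simple roots. Let $\phi(x,y)$ be the factor of
$\Phi$, monic in $y$, which defines $X_0$. If $\varepsilon X_0\ne X_0$,
then $\phi(x,y)\phi(-x,y)$ divides $\Phi$. So $\phi(0,y)^2$ divides
$\Phi(0,y)$, a contradiction.
\end{proof}

\begin{remark}
(i) The bound $q\le2$ alone does not need the torsion. It follows from
Proposition \ref{taut} and (K2), and so is implicit in \cite{CCGLS} and
\cite{Dun}. The vanishing of $\int_\gamma\eta$ is proved in
\cite{CCGLS,LW1}. The contribution of Theorem \ref{main} is the value of
the symbol, of each period, and of $q$.

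(ii) The flat line bundle $r(l,m)$ on $Y_h$ was described in \cite{LW1} as
a pullback of the Heisenberg bundle. By Theorem \ref{main}, it is the sign
bundle of $\sqrt{lm\tau}$. Taking tame symbols gives
$T_p(l,m)=(-1)^{\operatorname{ord}_p(lm\tau)}$ at every point $p$ of the
projective model. In particular, $\tau$ has even order at each point of
$Y_h$.

(iii) Theorem \ref{general} applies equally to links, and to components of
any dimension. Let $X$ be a component of the character variety of a link
which contains an irreducible character, and on which no meridian trace is
identically $\pm2$. The proof of Proposition \ref{taut} (ii) gives a marked
manifold over $F=\C(X)(m_1,\dots,m_n)$. Hence
$\sum\{l_i,m_i\}=\{-1,\tau\prod l_im_i\}$ in $K_2(F)$.
\end{remark}

\begin{remark}
For the figure-eight knot, $Y$ is given by $l+l^{-1}=x^4-5x^2+2$ with
$x=m+m^{-1}$, and $\tau=2-2x$ \cite{Kit}. Since
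$(l+1)^2/l=(x^2-1)(x^2-4)$, the square class of $lm\tau$ is that of
$m(x+1)$. Thus
\[
 \{l,m\}=\{-1,m^2+m+1\}.
\]
The field $\C(Y)$ is obtained from $\C(m)$ by adjoining a square root of
$(m^4+m^2+1)(m^4-3m^2+1)$. In this field $m^2+m+1$ has an even divisor but
is not a square. So $q=2$, although all the tame symbols are trivial.
\end{remark}

\section{The other components of the $A$-polynomial}
In this section, we determine which curves occur in the $A$-polynomials of
hyperbolic knots. As a consequence, Theorem \ref{main} (iii) does not
extend to arbitrary components.

\subsection{}
We use two results on knot groups.

\smallskip
(R1) Let $G$ be a finitely generated perfect group which is normally
generated by $g$. Let $g'\in G$ commute with $g$, and suppose that the
class in $H_2(G;\Z)$ of the torus defined by $g,g'$ is zero. Then some knot
group maps onto $G$ with $\mu\mapsto g$ and $\lambda\mapsto g'$. This is
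the theorem of Johnson and Livingston \cite{JL} in the perfect case. Their
two further conditions, that $g'\in G''$ and that an obstruction in a
quotient of $H_3(G/G';\Z)$ vanish, are then automatic.

(R2) For every knot $K'$, there is a hyperbolic knot $K$ whose group maps
onto that of $K'$, taking meridian to meridian and longitude to longitude
\cite[Theorem~2.2]{SW}.

\begin{theorem}\label{converse}
Let $Z_1,\dots,Z_k\subset\C^*\times\C^*$ be irreducible curves. There is a
hyperbolic knot $K\subset S^3$ such that all the $Z_j$ are components of
$D_K$ if and only if, for every $j$, the symbol $\{l,m\}\in K_2(\C(Z_j))$
is torsion and $Z_j$ is not one of the lines $m=\pm1$.
\end{theorem}

\begin{proof}
The torsion condition is necessary by \cite[Proposition~3.2]{LW1}. If a
line $m=\pm1$ were a component, there would be a representation $\rho$ with
$\tr\rho(\mu)=\pm2$ and $\tr\rho(\lambda)\ne\pm2$. As the two matrices
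commute, $\rho(\mu)=\pm I$. Then $\rho$ is central and $\rho(\lambda)=I$,
a contradiction.

Conversely, let $Z$ be one of the curves. By (K1), $\{l,m\}=\{\zeta,f\}$
with $\zeta^n=1$. This symbol vanishes over the finite extension
$F=\C(Z)(f^{1/n})$. By Lemma \ref{generators},
$l\wedge m\in B(F)\subset\ker h_*$. Since $m\ne\pm1$, Lemma
\ref{subgroup} below writes $SL_2(F)$ as a directed union of finitely
generated perfect subgroups which contain $h(l)$ and are normally
generated by $h(m)$. Homology commutes with directed unions, so the class
of the torus defined by $h(l),h(m)$ vanishes in one of these subgroups. By
(R1), there are a knot $K'$ and a representation
$\pi_1(M_{K'})\to SL_2(F)$ with $\lambda\mapsto h(l)$ and
$\mu\mapsto h(m)$.

Now form the connected sum of the knots obtained from $Z_1,\dots,Z_k$.
Abelianizing all summands but one maps its group onto the group of the
remaining summand, and preserves meridian and longitude. By (R2), we get a
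single hyperbolic knot $K$ whose group has such a representation for every
$Z_j$. Each representation is a family of $SL_2(\C)$ representations,
parametrized by an irreducible curve which dominates $Z_j$. Its characters
lie in one component of $X(M_K)$. The closure of the image of this
component in $X(\partial M_K)$ contains $t_D(Z_j)$, and so has dimension
exactly one. Therefore $Z_j\subset D_K$.
\end{proof}

\begin{lemma}\label{subgroup}
Let $m\in F^*$ with $m\ne\pm1$. Every finite subset of $SL_2(F)$ lies in a
finitely generated perfect subgroup which contains $h(m)$ and is normally
generated by it.
\end{lemma}

\begin{proof}
Let $A\subset F\setminus\{\pm1\}$ be a finite set containing $m$ and
$m^{-1}$. Let $R$ be the subring generated by the elements of
$U=\{2\}\cup\{a\pm1:a\in A\}$ and their inverses. Let $G$ be the group
generated by the elementary matrices $e_{12}(s)$ and $e_{21}(s)$ with
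$s\in R$. Since $A\subset R$ and $SL_2(F)$ is generated by elementary
matrices, $G$ contains the given finite set when $A$ is large enough. It
also contains $h(u)$ for every unit $u$ of $R$.

The identities
\[
 \tfrac12=\tfrac14+\tfrac14,\qquad
 a=\tfrac14\big((a+1)^2-(a-1)^2\big),\qquad u^{-1}=u\cdot u^{-2}
\]
show that $R$ is generated as a ring by the $u^{\pm2}$ with $u\in U$.
Conjugation by $h(u)$ sends $e_{12}(s)$ to $e_{12}(u^2s)$ and $e_{21}(s)$
to $e_{21}(u^{-2}s)$. Hence $G$ is generated by $e_{12}(1)$, $e_{21}(1)$
and the $h(u)$ with $u\in U$. Finally, $m$ and $m^2-1$ are units of $R$,
and
\[
 [h(m),e_{12}(s)]=e_{12}((m^2-1)s),\quad
 [h(m),e_{21}(s)]=e_{21}((m^{-2}-1)s).
\]
So $G$ is perfect and is normally generated by $h(m)$.
\end{proof}

\begin{corollary}\label{orders}
For every $n\ge1$, there are a hyperbolic knot $K\subset S^3$ and a
component of $D_K$, passing through the point $(l,m)=(-1,1)$ of the
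complete structure, on which $\{l,m\}$ has order exactly $n$.
\end{corollary}

\begin{proof}
For $n=1$, apply Theorem \ref{converse} to the curve $l=-m$. For $n\ge2$,
let $\zeta$ be a primitive $n$-th root of unity and take the curve
\[
 l=\zeta^{-1}\,\frac{1-\zeta m}{1-\zeta^{-1}m},
\]
which passes through $(-1,1)$. The Steinberg relation gives
\[
 \{1-\zeta^{\pm1}m,m\}=-\{1-\zeta^{\pm1}m,\zeta^{\pm1}\},
\]
so $n\{l,m\}=0$. The tame symbol at $m=0$ is $\zeta^{-1}$. Hence the order
is $n$, and Theorem \ref{converse} applies.
\end{proof}

\subsection{A Question}
Theorem \ref{main} determines $q$ on the geometric component from $\tau$,
but we do not know whether the value $q=1$ is ever attained there. By the
proof of part (iv), this would require a hyperbolic knot in $S^3$ for
which the two lifts of the holonomy lie on different components of
$X(M_K)$. For every other hyperbolic knot, the periods on the geometric
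component take exactly the values $0$ and $1/2$ modulo $\Z$.

\end{document}
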